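\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\bN{{\mathbb N}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\matnm{{\rm Mat}_{n,m}(\bR)}

\title{Counting approximations by primitive points\\ for an arbitrary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}

\medskip

We study the inequality $|\Theta\bq+\bp-\by|\le\psi(|\bq|)$, with $\psi$
non-increasing, in integer points $(\bq,\bp)^t$ that are primitive on each
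component of a partition $\pi$. Dani, Laurent and Nogueira proved a
Khintchine-Groshev theorem for such points, valid for almost every pair
$(\Theta,\by)$. We obtain, for \emph{every} $\Theta\in\matnm$ and almost every
$\by\in\bR^n$, a criterion for the existence of infinitely many solutions and,
whenever it is met, an asymptotic formula with a square-root error term for a
weighted number of solutions. There is no diophantine condition on $\Theta$,
and the components of $\pi$ need only have two elements. The exponent $1/2$ is
optimal. The weights can be dropped for all $\psi$ if and only if $\Theta$ is
badly approximable.

\vskip 7mm

\section{Introduction}

Let $m,n\in\bN$ and $d=m+n$. Points of $\bZ^d$ are written
$\bv=(v_1,\dots,v_d)^t=(\bq,\bp)^t$, with $\bq\in\bZ^m$ and $\bp\in\bZ^n$. We use
$|\cdot|$ for the supremum norm and $\lambda$ for Lebesgue measure.

Throughout, $\pi$ is a partition of $\{1,\dots,d\}$ into components
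$\pi_1,\dots,\pi_k$ of cardinalities $\nu_1,\dots,\nu_k\ge2$. Let $P(\pi)$ consist of
those $\bv\in\bZ^d$ for which $\gcd(v_a:a\in\pi_j)=1$ for all $j$. This set has
density
$$
\kappa=\prod_{j=1}^k\zeta(\nu_j)^{-1}.
$$
An \emph{approximating function} is a non-increasing function
$\psi:\bN\to(0,\infty)$ tending to $0$. Given $\Theta\in\matnm$ and $\by\in\bR^n$, we
look for points of $P(\pi)$, with $\bq\ne0$, such that
\begin{equation}\label{main}
|\Theta\bq+\bp-\by|\le\psi(|\bq|).
\end{equation}

Dani, Laurent and Nogueira \cite[Theorem 1.1]{DLN} showed that, for almost every
pair $(\Theta,\by)$, there are infinitely many such points exactly when
$\sum\ell^{m-1}\psi(\ell)^n$ diverges. They assumed that $\nu_j\ge n+1$ for all $j$
and that $\ell^{m-1}\psi(\ell)^n$ is non-increasing. Their theorem can be sharpened
by prescribing either $\by$ or $\Theta$. Allen and Ram\'\i rez \cite{AR} proved it for
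every $\by$, with $\pi$ and $\psi$ as above, and in many cases without monotonicity.

Here we prescribe $\Theta$. The answer then depends on the matrix even when there
is no coprimality condition. Kurzweil \cite{Ku} proved that the series above
governs the problem for all $\psi$ if and only if $\Theta$ is \emph{badly
approximable}, that is, $|\bq|^m|\Theta\bq+\bp|^n$ is bounded away from $0$ for
$\bq\ne0$. An exact criterion was found by Fuchs and Kim \cite{FK} for $m=n=1$, and
recently by Kim and Neckrasov \cite{KN} for all $m,n$, assuming that
$\limsup\psi(2^{i+1})/\psi(2^i)<1$. For primitive points, the closest results concern
the trivial partition, $m=1$ and $\psi(\ell)=c\ell^{-1/n}$. In that case almost every
$\by$ admits infinitely many solutions if $n=1$ and $\Theta$ is irrational
(Jitomirskaya and Liu \cite{JL}, answering a question from \cite{LN}), and if $n\ge2$
and $\Theta$ is non-singular (Wang \cite{Wang}).

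We treat all $\Theta$, $\pi$ and $\psi$, and we count the solutions, in the manner of
Schmidt's theorem \cite{Sch}. Put
\begin{align*}
N_\pi(Q,r;\by)&=\#\{\bv\in P(\pi):|\bq|\le Q,\ |\Theta\bq+\bp-\by|\le r\},\\
N(Q,r)&=\#\{\bv\in\bZ^d:|\bq|\le Q,\ |\Theta\bq+\bp|\le r\}.
\end{align*}
Adding a homogeneous solution to an inhomogeneous one at most doubles $Q$ and $r$.
So solutions come in clusters of about $N(Q,r)$ points and, as in \cite{KN}, we
divide by this number. For $i,J\ge0$ set
$$
w_i=\frac{1-\psi(2^{i+1})/\psi(2^i)}{N(2^i,\psi(2^i))},\qquad
S(J)=\sum_{i=0}^Jw_i\,2^{im}\psi(2^i)^n,
$$
and write $w(\bq)=w_i$ when $2^i\le|\bq|<2^{i+1}$. The numerator of $w_i$ matters only
where $\psi$ decreases slowly.

\begin{theorem}\label{thm1}
Let $\Theta\in\matnm$ be arbitrary and let $\psi$ be an approximating function.
Suppose that $S(J)\to\infty$. Then for almost every $\by\in\bR^n$ the inequality
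\eqref{main} has infinitely many solutions in $P(\pi)$, even with $\bq\in\bN^m$, and
as $J\to\infty$
\begin{equation}\label{count1}
\sum_{i=0}^Jw_i\,N_\pi(2^i,\psi(2^i);\by)
=2^d\kappa\,S(J)+O\big(S(J)^{1/2}(\log S(J))^{k+2}\big).
\end{equation}
Moreover, with the first sum running over the solutions of \eqref{main} in $P(\pi)$,
\begin{equation}\label{count2}
\sum_{\bv:\ |\bq|<2^{J+1}}w(\bq)
=\kappa\sum_{0<|\bq|<2^{J+1}}w(\bq)\big(2\psi(|\bq|)\big)^n
+O\big(S(J)^{1/2}(\log S(J))^{k+2}\big).
\end{equation}
If instead $S(J)$ is bounded, then for almost every $\by$ the inequality
\eqref{main} has only finitely many solutions in $\bZ^d$.
\end{theorem}

The implied constants may depend on $\by$ and on the data. Formula \eqref{count1} is
always an asymptotic formula. So is \eqref{count2} when $\psi(2\ell)\gg\psi(\ell)$,
since its main term is then of order $S(J)$.

We next ask whether the weights are needed. Let $R(Q;\by)$ be the number of integer
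solutions of \eqref{main} with $0<|\bq|\le Q$, let $R_\pi(Q;\by)$ be the number of
those in $P(\pi)$, and put
$$
\Psi(Q)=\sum_{0<|\bq|\le Q}\big(2\psi(|\bq|)\big)^n .
$$

\begin{theorem}\label{thm2}
Let $\psi$ be an approximating function with $\sum\ell^{m-1}\psi(\ell)^n=\infty$, and
let $\delta=1/(100d^2)$. For every badly approximable $\Theta$, and also for almost
every $\Theta$, we have
$$
R_\pi(Q;\by)=\kappa\,\Psi(Q)+O\big(\Psi(Q)^{1-\delta}\big)
\quad\mbox{for almost every }\by\in\bR^n .
$$
\end{theorem}

This contains the divergence part of \cite[Theorem 1.1]{DLN}; if $\psi$ does not tend
to $0$ there, replace it by $\min(\psi(\ell),\ell^{-m/n})$. For a fixed matrix and
without coprimality, unweighted counts under growth conditions on the partial
quotients, or on $N(Q,Q^{-m/n})$, are given in \cite{CC} and \cite{KN}.

Call $\Theta$ \emph{non-resonant} if $\Theta^t{\bf h}\notin\bZ^m$ for all non-zero
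${\bf h}\in\bZ^n$. By Kronecker's theorem this means that $\Theta\bZ^m+\bZ^n$ is dense
in $\bR^n$. We shall see that $S(J)$ is bounded for all other matrices. The next
result shows in what sense the two theorems are sharp. We make no claim of
optimality for $\delta$ or for the power of the logarithm.

\begin{theorem}\label{thm3}
Let $\Theta$ be non-resonant.

{\rm (i)} There is an approximating function with $S(J)\to\infty$ such that, for a
set of $\by$ of positive measure, the error in \eqref{count1} is not $o(S(J)^{1/2})$.

{\rm (ii)} If $\Theta$ is not badly approximable, there is an approximating function
such that, for almost every $\by$, we have $R_\pi(Q;\by)\to\infty$ and
$$
\liminf_{Q\to\infty}\frac{R_\pi(Q;\by)}{R(Q;\by)}<\kappa<
\limsup_{Q\to\infty}\frac{R_\pi(Q;\by)}{R(Q;\by)} .
$$
\end{theorem}

Together with Kurzweil's theorem, Theorem~\ref{thm2} shows that the unweighted
formula holds for all $\psi$ with divergent series precisely when $\Theta$ is badly
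approximable. By Theorem~\ref{thm3}(ii), for the other non-resonant matrices even
the proportion of primitive solutions may fail to converge.

We record two qualitative consequences. The first says that coprimality has no
effect on the zero-one law, whatever the matrix. It is false without monotonicity;
see the remark closing the paper.

\begin{corollary}\label{cor1}
Let $\Theta\in\matnm$, $\Phi\in GL(n,\bR)$, and let $\psi$ be an approximating
function. For almost every $\by$, the inequality
$|\Theta\bq+\Phi\bp-\by|\le\psi(|\bq|)$ has infinitely many solutions in $P(\pi)$ if
and only if it has infinitely many solutions in $\bZ^d$.
\end{corollary}

\begin{proof}
After multiplication by $\Phi^{-1}$, the inequality lies between two inequalities
\eqref{main} for $\Phi^{-1}\Theta$, with constant multiples of $\psi$. By
Lemma~\ref{lattice}(i) below, the two series $S$ converge or diverge together. Now
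apply Theorem~\ref{thm1}.
\end{proof}

The second contains the results of \cite{JL} and \cite{Wang} quoted above, because
its series diverges for non-singular matrices \cite[Corollary 2.4]{KN}. Without
coprimality it is \cite[Proposition 2.2]{KN}.

\begin{corollary}
For every $\Theta\in\matnm$ and almost every $\by$, the lower limit of
$|\bq|^{m/n}|\Theta\bq+\bp-\by|$, over $\bv\in P(\pi)$ with $\bq\in\bN^m$ and
$|\bq|\to\infty$, is $0$ or $\infty$ according as $\sum_i1/N(2^i,2^{-im/n})$ diverges
or converges.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm1} and Lemma~\ref{lattice}(i) to $\psi(\ell)=c\ell^{-m/n}$ for
all rational $c>0$.
\end{proof}

The main obstacle is that, for an arbitrary $\Theta$, the points $\Theta\bq$ may
equidistribute as slowly as one likes, which seems to leave no room for a sieve.
We observe in Section~2 that the scales at which $\Theta$ is close to a resonance of
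height at most $A$ contribute only $O(\log A)$ to $S$. After discarding them we can
sieve up to any fixed power of $S(J)$. The sieve estimates are in Section~3.
Section~4 gives a mean square bound for the count in each sublattice, with a
saving proportional to the index. It uses a dyadic splitting of frequencies, as in
the classical theory of lacunary sums. Section~5 passes to an almost everywhere
statement, and Section~6 deduces the three theorems.

\section{Lattice points and resonances}

From now on we assume that $\psi\le1$; this alters only finitely many values of
$\psi$. Cubes have sides parallel to the axes, and a unit cube has side $1$. Write
$X\bv=\Theta\bq+\bp$ and consider the unimodular lattice
$$
\Lambda=\{(\bq,X\bv):\bv\in\bZ^d\}\subset\bR^m\times\bR^n .
$$
Its dual $\Lambda^*$ consists of the vectors
$\gamma_\bu=(\xi,\eta)=(\bu'-\Theta^t\bu'',\bu'')$, where $\bu=(\bu',\bu'')^t\in\bZ^d$.
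Indeed
\begin{equation}\label{pairing}
\bu\cdot\bv=\xi\cdot\bq+\eta\cdot X\bv .
\end{equation}
Non-resonance means that $\xi\ne0$ whenever $\bu\ne0$. For $Q,r>0$ put
$$
\cB(Q,r)=\{(\bx,\bz):|\bx|\le Q,\ |\bz|\le r\},\qquad
\|(\xi,\eta)\|_{Q,r}=\max(Q|\xi|,r|\eta|),
$$
$$
h(Q,r)=\min_{\gamma\in\Lambda^*\setminus\{0\}}\|\gamma\|_{Q,r},\qquad H(Q)=h(Q,1).
$$
The function $H$ is non-decreasing, and $1\le H(Q)\le Q$ for $Q\ge1$. It is unbounded
if and only if $\Theta$ is non-resonant. In this section the implied constants
depend only on $d$. The following facts are standard.

\begin{lemma}\label{lattice}
Let $\Gamma\subset\Lambda$ be a sublattice of index $\Delta$. Let $N_\Gamma$ be the number
of its points in $\cB(Q,r)$, and $N_\Gamma^*$ the number of $\gamma\in\Gamma^*$ with
$\|\gamma\|_{Q,r}\le1$.

{\rm (i)} For $C\ge1$, any translate of $\cB(CQ,Cr)$ contains $O(C^dN_\Gamma)$ points
of $\Gamma$.

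{\rm (ii)} $N_\Gamma\asymp\Delta^{-1}Q^mr^nN_\Gamma^*$.

{\rm (iii)} For $0<t\le1$, at most $2tN_\Gamma^*$ non-zero $\gamma\in\Gamma^*$ satisfy
$\|\gamma\|_{Q,r}\le t$.
\end{lemma}

\begin{proof}
Taking differences, we see that a translate of $\cB(Q/2,r/2)$ contains at most
$N_\Gamma$ points of $\Gamma$. This gives (i), and the same argument applies to
$\Gamma^*$. Let $g$ be the Gaussian on $\bR^d$ which equals its Fourier transform. By
Poisson summation,
$$
\sum_{(\bx,\bz)\in\Gamma}g(\bx/Q,\bz/r)
=\Delta^{-1}Q^mr^n\sum_{(\xi,\eta)\in\Gamma^*}g(Q\xi,r\eta).
$$
By (i) and its analogue the two sums are of order $N_\Gamma$ and $N_\Gamma^*$, whence
(ii). A primitive vector of $\Gamma^*$ of norm $s\le t$ has
$\lfloor t/s\rfloor\le2t\lfloor1/s\rfloor$ positive multiples of norm at most $t$.
Summing over primitive vectors gives (iii).
\end{proof}

With $\Gamma=\Lambda$, parts (ii) and (iii) yield
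\begin{equation}\label{mass}
\frac{Q^mr^n}{N(Q,r)}\ll\min\big(1,h(Q,r)\big).
\end{equation}

A finite or infinite family of triples $(Q_i,r_i,c_i)$ will be called
\emph{lacunary} if the $Q_i\ge1$ are distinct powers of $2$, if $0<r_i\le1$ and
$0\le c_i\le1$, and if
\begin{equation}\label{lac}
\sum_{i:\ \rho<r_i\le2\rho}c_i\le2\qquad\mbox{for all }\rho>0 .
\end{equation}
For such a family we abbreviate
$$
V_i=Q_i^mr_i^n,\quad N_i=N(Q_i,r_i),\quad h_i=h(Q_i,r_i),\quad
\|\cdot\|_i=\|\cdot\|_{Q_i,r_i}.
$$
The main example is
\begin{equation}\label{example}
Q_i=2^i,\qquad r_i=\psi(2^i),\qquad c_i=1-r_{i+1}/r_i\qquad(i\ge0).
\end{equation}
Here \eqref{lac} holds because its terms are at most $(r_i-r_{i+1})/\rho$, and these
telescope. In this example $w_i=c_i/N_i$ and $S(J)=\sum_{i\le J}c_iV_i/N_i$.

\begin{lemma}\label{resonance}
For any lacunary family and any $A\ge2$,
$$
\sum_{i:\ H(Q_i)\le A}c_iV_i/N_i\ll\log A .
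$$
In particular, if $S(J)\to\infty$ then $\Theta$ is non-resonant.
\end{lemma}

\begin{proof}
It is enough to bound a finite part of the sum. Let $Q$ be the largest $Q_i$ in that
part, and choose a non-zero $\gamma\in\Lambda^*$ with $\|\gamma\|_{Q,1}\le A$. By
\eqref{mass},
$$
V_i/N_i\ll\min(1,\|\gamma\|_i)\le\min(1,AQ_i/Q)+\min(1,Ar_i).
$$
The $Q_i/Q$ are distinct powers of $2$ not exceeding $1$. Using this for the first
term and \eqref{lac} for the second, we bound the sum by a constant times
$\sum_{s\ge0}\min(1,A2^{-s})\ll\log A$. If $\Theta$ is resonant, then $H$ is bounded,
and hence so is $S$.
\end{proof}

\section{Some sieve estimates}

In this section $\Theta$ is non-resonant. Fix $C>0$ and put, for $Q\ge1$,
$$
{\cal T}(Q)=\{\bv\in\bZ^d:|\bq|\le Q,\ |X\bv|\le C\}.
$$
Implied constants may depend on $\Theta$ and $C$. Let $g(\bv)$ be the largest of the
numbers $\gcd(v_a:a\in\pi_j)$, $1\le j\le k$, the gcd of a zero vector being read as
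$\infty$.

\begin{lemma}\label{tail}
For $D\ge1$, the number of $\bv\in{\cal T}(Q)$ with $g(\bv)>D$ is
$$
\ll Q^m\big(D^{-1}+H(Q)^{-1}\big).
$$
\end{lemma}

\begin{proof}
Since $\nu_j\ge2$, it suffices to fix two indices $a\ne b$ and count the points with
$\gcd(v_a,v_b)>D$. Let $\xi_a,\xi_b$ be the vectors $\xi$ attached to the $a$th and
$b$th standard basis vectors $\bu$. They are non-zero, and on ${\cal T}(Q)$ we have
$v_a=\xi_a\cdot\bq+O(1)$ and $v_b=\xi_b\cdot\bq+O(1)$ by \eqref{pairing}. Also, each
$\bq$ leaves $O(1)$ choices for $\bp$.

Suppose that $\xi_a,\xi_b$ are linearly independent. Then each value of $(v_a,v_b)$ is
taken $O(Q^{m-2})$ times. The number of pairs of size $O(Q)$ with gcd exceeding $D$
is $\ll1+\sum_{g>D}(Q/g)^2\ll1+Q^2/D$. As $H(Q)\le Q$, the bound follows.

Suppose now that $\xi_b=\alpha\xi_a$. Each value of $(v_a,v_b)$ is taken $O(Q^{m-1})$
times, so the value $(0,0)$ is harmless. Write any other value as $g\cdot(s,t)$, with
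$g\in\bN$ and $s,t$ coprime. Then
\begin{equation}\label{par}
\max(|s|,|t|)\ll Q/g,\qquad|t-\alpha s|\ll1/g .
\end{equation}
The linear form $\bv\mapsto tv_a-sv_b$ corresponds by \eqref{pairing} to a non-zero
vector of $\Lambda^*$ with $\xi=(t-\alpha s)\xi_a$ and $|\eta|\le\max(|s|,|t|)$. Hence
$H(Q)\ll Q/g$, that is, $g\ll Q/H(Q)$.

For $G<g\le2G$, the conditions \eqref{par} confine $(s,t)$ to a parallelogram centred
at $0$ of area $O(Q/G^2)$. It contains $O(1+Q/G^2)$ primitive points: there are at
most two if its integer points are collinear, and otherwise Pick's formula applies
to their convex hull. Summing $G(1+Q/G^2)$ over $G=D,2D,4D,\dots$ with $G\ll Q/H(Q)$,
we find $O(Q/H(Q)+Q/D)$ pairs.
\end{proof}

With $\mu$ the M\"obius function, define for $D\ge2$
$$
\chi_D(\bv)=\prod_{j=1}^k\ \sum_{\substack{1\le e\le D\\ e\mid v_a\ (a\in\pi_j)}}\mu(e).
$$

\begin{lemma}\label{moebius}
We have
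$$
\sum_{\bv\in{\cal T}(Q)}|\chi_D(\bv)-{\bf 1}_{P(\pi)}(\bv)|
\ll Q^m\big(D^{-1/2}+D^k/H(Q)\big).
$$
\end{lemma}

\begin{proof}
The summand vanishes if $g(\bv)\le D$. It is always $O(D^k)$, and it is
$O(g(\bv)^{1/2})$ by the divisor bound. By Lemma~\ref{tail}, the points with
$g(\bv)>H(Q)$ contribute $O(D^kQ^m/H(Q))$. For $G\le H(Q)$, those with
$G<g(\bv)\le2G$ contribute $O(Q^mG^{-1/2})$. Sum over $G=D,2D,4D,\dots$
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm3}. It extends
Watson's theorem \cite{Wat} on the integers $q$ coprime to $\lfloor\theta q\rfloor$;
related counts occur in \cite{JL,Wang}. For a primitive $\bu\in\bZ^d$ put
$\vartheta(\bu)=\prod(1-2^{\nu_j})^{-1}$, the product being over those $j$ for which
some $u_a$, $a\in\pi_j$, is odd. Note that $2^{-d}\le|\vartheta(\bu)|\le1/3$.

\begin{lemma}\label{parity}
Let $B\subset\bR^n$ be a cube, $\bu\in\bZ^d$ primitive and $\epsilon\in\{0,1\}$. As
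$Q\to\infty$, the number of $\bv\in\bZ^d$ with
$$
|\bq|\le Q,\qquad X\bv\in B,\qquad\bu\cdot\bv\equiv\epsilon\pmod2
$$
is asymptotic to $\frac12(2Q)^m\lambda(B)$, and the proportion of them lying in $P(\pi)$
tends to $\kappa\big(1+(-1)^\epsilon\vartheta(\bu)\big)$. Both statements are uniform
in $\bu$.
\end{lemma}

\begin{proof}
Only $\bu$ modulo $2$ matters, which gives the uniformity. Fix $M\in\bN$ and write
$\bv=\bv_0+M\bv'$. By Weyl's equidistribution theorem, each class modulo $M$ contains
$(M^{-d}+o(1))(2Q)^m\lambda(B)$ points with $|\bq|\le Q$ and $X\bv\in B$. This proves
the first assertion.

Next impose that no prime $\ell\le D$ divides all the coordinates in any one
component. The mean of $(-1)^{\bu\cdot\bv}$ over the permitted classes modulo $2$ is
$\vartheta(\bu)$. So the proportion of our points that survive tends to
$$
\big(1+(-1)^\epsilon\vartheta(\bu)\big)\prod_{\ell\le D}\prod_{j=1}^k(1-\ell^{-\nu_j}).
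$$
A survivor outside $P(\pi)$ has $g(\bv)>D$. Apply Lemma~\ref{tail}, recall that
$H(Q)\to\infty$, and let $D\to\infty$.
\end{proof}

\section{Estimating mean squares}

The various counts in Theorem~\ref{thm1} are cases of one statement, which we now
formulate. For $\bx\in\bR^m$ let $[\bx]$ be the point of $\bZ^m$ with
$\bx-[\bx]\in[-\frac12,\frac12)^m$. Let $Q\ge1$ and $0<r\le1$. A Borel set
$\Omega\subset\cB(3Q,r)$ is called \emph{tame of size $(Q,r)$} if

\smallskip
(a) membership of $(\bx,\bz)$ in $\Omega$ depends only on $([\bx],\bz)$;

(b) each line parallel to a coordinate axis meets $\Omega$ in at most two intervals.

\smallskip\noindent
Put
$$
F_\pi(\Omega;\by)=\#\{\bv\in P(\pi):(\bq,X\bv-\by)\in\Omega\}.
$$
In this section and the next, $B\subset\bR^n$ is a fixed unit cube. Its integer
translates tile $\bR^n$, so (a) gives
\begin{equation}\label{first}
\int_BF_\pi(\Omega;\by)\,d\by\le\lambda(\Omega)\ll Q^mr^n .
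\end{equation}

\begin{theorem}\label{general}
Suppose that $S(J)\to\infty$. For $i\ge0$ let $\Omega_i$ be tame of size
$(2^i,\psi(2^i))$, and let $0\le w_i'\le w_i$. Then for almost every $\by$, as
$J\to\infty$,
$$
\sum_{i=0}^Jw_i'\big(F_\pi(\Omega_i;\by)-\kappa\lambda(\Omega_i)\big)
=O\big(S(J)^{1/2}(\log S(J))^{k+2}\big).
$$
\end{theorem}

We prove here the mean square bounds behind this theorem, and finish the proof in
Section~5. Write ${\rm e}(t)=\exp(2\pi\sqrt{-1}\,t)$. Let $\Gamma\subset\Lambda$ be a
sublattice of index $\Delta$, and let $\Omega$ be tame of size $(Q,r)$. The function
$$
F(\bw)=\#\big(\Gamma\cap(\Omega+\bw)\big),\qquad\bw\in\bR^d,
$$
is $\Gamma$-periodic. Its Fourier coefficients $\widehat F(\gamma)$,
$\gamma\in\Gamma^*$, for the probability Haar measure on $\bR^d/\Gamma$, satisfy
$|\widehat F(\gamma)|\le\widehat F(0)=\lambda(\Omega)/\Delta$. By (a), the value
$F(\bx,\by)$ is independent of $\bx$ for $|\bx|<\frac12$. We denote it by
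$F_\Gamma(\Omega;\by)$.

\begin{lemma}\label{shell}
For $s\in\bZ$ let $\cA_s=\{\gamma\in\Gamma^*:2^s<\|\gamma\|_{Q,r}\le2^{s+1}\}$. Then, with
a constant depending only on $d$,
$$
\sum_{\gamma\in\cA_s}|\widehat F(\gamma)|^2\ll2^{-|s|}\Delta^{-1}Q^mr^nN(Q,r).
$$
\end{lemma}

\begin{proof}
Put $V=Q^mr^n$ and $N=N(Q,r)$, so that $N_\Gamma\le N$. If $s<0$, then
Lemma~\ref{lattice}(ii) and (iii) give $\#\cA_s\ll2^s\Delta N/V$, and each term of the
sum is $O(V^2/\Delta^2)$.

Let $s\ge0$. Let $\tau_a$ be the $a$th standard basis vector of $\bR^d$, multiplied by
$2^{-s-2}Q$ if $a\le m$ and by $2^{-s-2}r$ if $a>m$. For each $\gamma\in\cA_s$ there is
an $a$ with $\frac14<|\gamma\cdot\tau_a|\le\frac12$, and then
$|{\rm e}(\gamma\cdot\tau_a)-1|\ge1$. By Parseval's identity on $\bR^d/\Gamma$, our sum is
at most
$$
\sum_{a=1}^d\|F(\cdot+\tau_a)-F\|_2^2
\le\sup F\,\sum_{a=1}^d\Delta^{-1}\lambda\big(\Omega\,\triangle\,(\Omega+\tau_a)\big).
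$$
Now $\sup F\ll N$ by Lemma~\ref{lattice}(i), and each symmetric difference has
measure $O(2^{-s}V)$ by (b).
\end{proof}

The cube $B$ may be much smaller than a period of $F$. To restrict to it without
losing the factor $\Delta^{-1}$ we use a familiar inequality of large sieve type.

\begin{lemma}\label{local}
Let $E\subset\bR^d$ be a finite set with at most $A$ points in any unit cube. For
every unit cube $K\subset\bR^d$ and all complex numbers $b(\gamma)$,
$$
\int_K\Big|\sum_{\gamma\in E}b(\gamma){\rm e}(\gamma\cdot\bw)\Big|^2d\bw
\ll A\sum_{\gamma\in E}|b(\gamma)|^2 .
$$
\end{lemma}

\begin{proof}
Majorise ${\bf 1}_K$ by a multiple of a translated product of Fej\'er kernels, with
Fourier transform supported in $[-1,1]^d$. On expanding the square, the integral is
$\ll\sum_{|\gamma-\gamma'|\le1}|b(\gamma)b(\gamma')|\ll A\sum|b(\gamma)|^2$.
\end{proof}

\begin{proposition}\label{variance}
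Let $(Q_i,r_i,c_i)$ be a finite lacunary family with $H(Q_i)>4\Delta^3$ for all $i$,
and let $\Omega_i$ be tame of size $(Q_i,r_i)$. For all real $a_i$, with a constant
depending only on $d$,
$$
\int_B\Big|\sum_ic_ia_i\Big(F_\Gamma(\Omega_i;\by)-\frac{\lambda(\Omega_i)}{\Delta}\Big)\Big|^2d\by
\ll\frac1\Delta\sum_ic_ia_i^2V_iN_i\min(1,\Delta/h_i)^{1/2}.
$$
\end{proposition}

\begin{proof}
Denote the right-hand side by $W$, and let $F_i$ and $\cA_{i,s}$ be the function and
the shells attached to $\Omega_i$. The left-hand side is the square of the norm in
$L^2(K)$, where $K=(-\frac12,\frac12)^m\times B$, of
$$
\sum_ic_ia_i\big(F_i-\widehat F_i(0)\big)=\sum_{s\in\bZ}G_s .
$$
Here $G_s$ is the trigonometric polynomial with coefficients
$$
b_s(\gamma)=\sum_{i:\ \gamma\in\cA_{i,s}}c_ia_i\widehat F_i(\gamma),
$$
and the series converges in $L^2(\bR^d/\Gamma)$, hence in $L^2(K)$.

If $\gamma=(\xi,\eta)\in\cA_{i,s}$, then $Q_i|\xi|$ or $r_i|\eta|$ lies in
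$(2^s,2^{s+1}]$. For given $\gamma$ and $s$, the first case occurs for at most one $i$,
and \eqref{lac} controls the second. So the $c_i$ appearing in $b_s(\gamma)$ have sum
at most $3$, and by the Cauchy-Schwarz inequality
$$
\sum_\gamma|b_s(\gamma)|^2\le3\sum_ic_ia_i^2\sum_{\gamma\in\cA_{i,s}}|\widehat F_i(\gamma)|^2 .
$$
Since $\Delta\Gamma^*\subset\Lambda^*$, the shell $\cA_{i,s}$ is empty unless
$2^{s+1}\Delta\ge h_i$, and in that case $2^{-|s|}\le2\min(1,\Delta/h_i)$. Hence
Lemma~\ref{shell} gives
\begin{equation}\label{bs}
\sum_\gamma|b_s(\gamma)|^2\ll2^{-|s|/2}W .
\end{equation}

Let $Q$ be the least of the $Q_i$. All frequencies of $G_s$ satisfy
$Q|\xi|\le2^{s+1}$. Suppose that $2^s\le\Delta^2$. If two distinct frequencies
$\gamma,\gamma'$ lay in one unit cube, then $\Delta(\gamma-\gamma')$ would be a non-zero
vector of $\Lambda^*$ with $\|\Delta(\gamma-\gamma')\|_{Q,1}\le4\Delta^3<H(Q)$, which is
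impossible. So for these $s$, Lemma~\ref{local} applies to $G_s$ with $A=1$.

For the other $s$ it applies with $A\ll\Delta$, because $\Gamma^*$ is a union of $\Delta$
cosets of $\Lambda^*$, each with at most $2^d$ points in a unit cube. By \eqref{bs},
$$
\sum_s\|G_s\|_{L^2(K)}\ll W^{1/2}\Big(\sum_s2^{-|s|/4}
+\Delta^{1/2}\sum_{2^s>\Delta^2}2^{-s/4}\Big)\ll W^{1/2},
$$
as required.
\end{proof}

We combine this with the sieve. The constants may now depend on $\Theta$ and $B$.

\begin{corollary}\label{split}
Let $\Theta$ be non-resonant and $D\ge2$. Let $(Q_i,r_i,c_i)$ be a lacunary family with
$H(Q_i)>4D^{3d}$ for all $i$, and let $\Omega_i$ be tame of size $(Q_i,r_i)$. Then we
can write
$$
F_\pi(\Omega_i;\by)-\kappa\lambda(\Omega_i)=Y_i(\by)+Z_i(\by),
$$
where $\int_B|Z_i|\ll D^{-1/2}V_i$ and, for every finitely supported real sequence
$(a_i)$,
$$
\int_B\Big|\sum_ic_ia_iY_i\Big|^2
\ll(\log D)^{2k}\sum_ic_ia_i^2V_iN_i\min(1,D^d/h_i)^{1/2}.
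$$
\end{corollary}

\begin{proof}
For ${\bf e}=(e_1,\dots,e_k)\in\bN^k$ with $|{\bf e}|\le D$, let
$\Gamma_{\bf e}\subset\Lambda$ correspond to those $\bv$ with $e_j\mid v_a$ for all $j$ and
all $a\in\pi_j$. Its index is $\Delta_{\bf e}=\prod e_j^{\nu_j}\le D^d$. Put
$\mu({\bf e})=\prod\mu(e_j)$ and
$$
Y_i(\by)=\sum_{\bf e}\mu({\bf e})
\big(F_{\Gamma_{\bf e}}(\Omega_i;\by)-\lambda(\Omega_i)/\Delta_{\bf e}\big).
$$
As $\nu_j\ge2$, we have $\sum_{\bf e}\Delta_{\bf e}^{-1/2}\ll(\log D)^k$. The mean square
bound thus follows from Proposition~\ref{variance} and Minkowski's inequality.

Further, $\sum_{\bf e}\mu({\bf e})/\Delta_{\bf e}=\kappa+O(1/D)$. Therefore
$$
Z_i(\by)=\sum_{\bv:\ (\bq,X\bv-\by)\in\Omega_i}
\big({\bf 1}_{P(\pi)}(\bv)-\chi_D(\bv)\big)+O(V_i/D).
$$
For $\by\in B$ only points of ${\cal T}(3Q_i)$ occur, with $C$ depending on $B$, and
each occurs for a set of $\by$ of measure at most $(2r_i)^n$. Lemma~\ref{moebius}
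gives the bound for $Z_i$, since $D^k/H(3Q_i)\le D^{-1/2}$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{general}}

We use the dyadic method of Rademacher and Menshov, as in \cite{Sch}, but let the
sieve level grow with $S(J)$. It suffices to consider $\by\in B$. We work with the
family \eqref{example}. The matrix $\Theta$ is non-resonant by
Lemma~\ref{resonance}.

Let $E(J;\by)$ be the sum to be estimated. For $l\in\bN$ let $J_l$ be the least $J$
with $S(J)\ge l$, and put $J_0=-1$. The terms of $S$ are bounded, by \eqref{mass}, so
$S(J_l)=l+O(1)$.

Let $t\in\bN$ and $T=2^t$. To the indices $i$ with $H(2^i)>4T^{3d}$ we apply
Corollary~\ref{split} with $D=T$. For the other indices we put $Y_i=0$ and
$Z_i=F_\pi(\Omega_i;\cdot)-\kappa\lambda(\Omega_i)$. Using \eqref{first} and
Lemma~\ref{resonance} for the latter, we obtain
\begin{equation}\label{Z}
\int_B\sum_{i\le J_T}w_i'|Z_i|\ll\log T+T^{-1/2}S(J_T)\ll T^{1/2}.
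\end{equation}
We can write $w_i'=c_ia_i$ with $0\le a_i\le1/N_i$. So for $0\le l<l'\le T$ the
corollary gives
$$
\int_B\Big|\sum_{J_l<i\le J_{l'}}w_i'Y_i\Big|^2
\ll t^{2k}\sum_{J_l<i\le J_{l'}}c_iV_i/N_i\ll t^{2k}(l'-l).
$$
Each interval $(0,l]$ with $l\le T$ is a disjoint union of at most $t+1$ dyadic
intervals with integer endpoints. The total length of all such dyadic intervals in
$(0,T]$ is $(t+1)T$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Y}
\int_B\max_{l\le T}\Big|\sum_{i\le J_l}w_i'Y_i\Big|^2\ll t^{2k+2}T .
\end{equation}
By \eqref{Z}, \eqref{Y} and Markov's inequality, the set of $\by\in B$ with
$$
\max_{l\le T}|E(J_l;\by)|>t^{k+2}T^{1/2}
$$
has measure $O(t^{-2})$. The Borel-Cantelli lemma now shows that
$E(J_l;\by)=O(l^{1/2}(\log l)^{k+2})$ for almost every $\by\in B$.

For a general $J$ take $l=\lfloor S(J)\rfloor$, so that $J_l\le J<J_{l+1}$. The sums
$\sum_{i\le J}w_i'F_\pi(\Omega_i;\by)$ and $\sum_{i\le J}w_i'\lambda(\Omega_i)$ are
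non-decreasing in $J$, and the second varies by $O(1)$ between $J_l$ and $J_{l+1}$.
Hence
$$
E(J_l;\by)-O(1)\le E(J;\by)\le E(J_{l+1};\by)+O(1),
$$
and the theorem follows. \qed

\section{Proofs of the main results}

We write $N(Q,r;\by)$ for the analogue of $N_\pi(Q,r;\by)$ with $\bZ^d$ in place of
$P(\pi)$.

\subsection{Proof of Theorem~\ref{thm1}}

We keep the notation \eqref{example}. Suppose that $S(J)\to\infty$, and apply
Theorem~\ref{general} with $w_i'=w_i$. The tame sets
$$
\Omega_i=\{(\bx,\bz):|[\bx]|\le2^i,\ |\bz|\le r_i\}
$$
have measure $2^dV_i(1+O(2^{-i}))$. Since $w_iV_i\ll1$, they give \eqref{count1}. The
tame sets
$$
\{(\bx,\bz):2^i\le|[\bx]|<2^{i+1},\ |\bz|\le\psi(|[\bx]|)\}
$$
give \eqref{count2}; here (b) holds because $\psi$ is monotonic.

The part of $\Omega_i$ where $[\bx]\in\bN^m$ is also tame, and has measure $2^nV_i$. So
for almost every $\by$ and infinitely many $i$ there is a point $\bv\in P(\pi)$ with
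$\bq\in\bN^m$, $|\bq|\le2^i$ and $|X\bv-\by|\le r_i\le\psi(|\bq|)$. As $r_i\to0$,
infinitely many of these points are distinct, unless $\by$ lies in the countable set
$X\bZ^d$.

Suppose now that $S(J)$ is bounded. The series
\begin{equation}\label{conv}
\sum_{l\ge0}w_l\,N(3\cdot2^l,3r_l;\by)
\end{equation}
has integral $\ll\sum w_lV_l<\infty$ over each unit cube, so it converges almost
everywhere. Let $\bv$ be an integer solution of \eqref{main} with
$2^i\le|\bq|<2^{i+1}$, and let $i'$ be the last index with $r_{i'}>r_i/2$. For
$i\le l\le i'$ we have $|\bq|\le2^{l+1}$ and $|X\bv-\by|\le2r_l$. Adding to $\bv$ the
points counted by $N_l$, we get $N(3\cdot2^l,3r_l;\by)\ge N_l$. So the terms of
\eqref{conv} with $l\ge i$ have sum at least
$$
\sum_{l=i}^{i'}c_l\ge\frac{r_i-r_{i'+1}}{r_i}\ge\frac12 .
$$
Where \eqref{conv} converges, this can happen for only finitely many $i$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

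Fix $Q$ with $\Psi=\Psi(Q)\ge1$. Sort the indices $i\ge0$ with $2^i\le Q$ into groups,
according to the least power of $2$ that is at least $\psi(2^i)$. Each group consists
of consecutive indices. For the $l$th group let $r_l$ be that power of $2$, and let
$Q_l$ be the largest of its numbers $2^i$. Then $(Q_l,r_l,1)$ is a lacunary family.

Let $\Omega_l$ be the set of $(\bx,\bz)$ such that $2^i\le|[\bx]|<2^{i+1}$ for some $i$
in the $l$th group, $|[\bx]|\le Q$, and $|\bz|\le\psi(|[\bx]|)$. It is tame of size
$(Q_l,r_l)$, and
$$
R_\pi(Q;\by)=\sum_lF_\pi(\Omega_l;\by),\qquad\sum_l\lambda(\Omega_l)=\Psi,\qquad
\sum_lV_l\ll\Psi .
$$
The last bound holds because $\psi(|\bq|)>r_l/2$ on the disjoint ranges
$Q_l/2<|\bq|\le Q_l$. Put
$$
U=U(\Theta,Q)=\sum_lV_lN_l\min(1,1/h_l)^{1/2}.
$$

\begin{lemma}\label{raw}
Let $\Theta$ be non-resonant and $B$ a unit cube. For all $D\ge2$,
$$
\int_B|R_\pi(Q;\by)-\kappa\Psi|\,d\by\ll D^dU^{1/2}+D^{-1/2}\Psi ,
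$$
with a constant independent of $Q$ and $D$.
\end{lemma}

\begin{proof}
By Corollary~\ref{split}, the indices with $H(Q_l)>4D^{3d}$ contribute
$\ll(\log D)^kD^{d/4}U^{1/2}+D^{-1/2}\Psi$. Let $\sum'$ denote summation over the
other indices. They satisfy $h_l\le H(Q_l)\le4D^{3d}$, so $\sum'V_lN_l\ll D^{3d/2}U$.
By \eqref{first} and Lemma~\ref{resonance}, their contribution is
$$
\ll{\sum}'V_l\le\Big({\sum}'V_l/N_l\Big)^{1/2}\Big({\sum}'V_lN_l\Big)^{1/2}
\ll(\log D)^{1/2}D^{3d/4}U^{1/2}.
$$
Both contributions are within the stated bound.
\end{proof}

We recall Khintchine's transference principle \cite[Chapter V]{Cas}: $\Theta$ is badly
approximable if and only if
\begin{equation}\label{bad}
\inf\{|\xi|^m|\eta|^n:(\xi,\eta)\in\Lambda^*,\ \eta\ne0\}>0 .
\end{equation}
Such a matrix is non-resonant, and so is almost every matrix. To treat both cases
of the theorem together, let $\bE$ denote either evaluation at a fixed badly
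approximable $\Theta$, or integration over a unit cube in $\matnm$.

\begin{lemma}\label{U}
We have $\bE\,U\ll\Psi^{2-1/(2d)}$.
\end{lemma}

\begin{proof}
Let $n_l(t)$ be the number of non-zero $\gamma\in\Lambda^*$ with $\|\gamma\|_l\le t$. We
claim that
\begin{equation}\label{nt}
\bE\,n_l(t)\ll t^d/V_l\qquad\mbox{for all }t>0 .
\end{equation}
In the badly approximable case, a non-zero $\gamma$ satisfies $\|\gamma\|_l^d\gg V_l$.
This follows from \eqref{bad} if $\eta\ne0$, and from $\|\gamma\|_l\ge Q_l$ if $\eta=0$.
Thus $h_l^d\gg V_l$. As $n_l(t)=0$ for $t<h_l$, and $n_l(t)\ll(t/h_l)^d$ otherwise by
packing, \eqref{nt} holds.

In the other case, there are $O((t/r_l)^n)$ non-zero $\eta\in\bZ^n$ with
$r_l|\eta|\le t$. For each of them $\Theta^t\eta$ is uniformly distributed modulo
$\bZ^m$, so it contributes $(2t/Q_l)^m$ on average. The vectors with $\eta=0$ occur
only if $t\ge Q_l\ge1$, and their number is $\ll(t/Q_l)^m\le t^d/V_l$. This proves
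\eqref{nt}.

By \eqref{nt}, the event $h_l\le t$ has probability $\ll\min(1,t^d/V_l)$, whence
$\bE\,h_l^{-1/2}\ll V_l^{-1/(2d)}$. Also $N_l\ll V_l(1+n_l(1))$ by
Lemma~\ref{lattice}(ii). Therefore
$$
\bE\,U\ll\sum_lV_l^2\,\bE\big(h_l^{-1/2}+n_l(1)\big)
\ll\sum_l\big(V_l^{2-1/(2d)}+V_l\big),
$$
and it remains to use $\sum V_l\ll\Psi$.
\end{proof}

Put $A=100d^2$. For $t\in\bN$ let $Q^{(t)}$ be the least integer $Q$ with
$\Psi(Q)\ge t^A$. Since $\psi\le1$ and $Q^m\psi(Q)^n\ll\Psi(Q)$,
$$
\Psi(Q)-\Psi(Q-1)\ll Q^{m-1}\psi(Q)^n\ll\Psi(Q)^{1-1/m}.
$$
Hence $\Psi_t:=\Psi(Q^{(t)})=t^A+O(t^{A-1})$. By Lemma~\ref{U}, Markov's inequality
and the Borel-Cantelli lemma, every badly approximable $\Theta$ and almost every
$\Theta$ satisfy $U(\Theta,Q^{(t)})\le\Psi_t^{2-1/(4d)}$ for all large $t$.

Fix such a non-resonant $\Theta$. Lemma~\ref{raw} with $D=\Psi_t^{1/(16d^2)}$ gives
$$
\int_B|R_\pi(Q^{(t)};\by)-\kappa\Psi_t|\,d\by\ll\Psi_t^{1-1/(32d^2)}\ll t^{A-3}.
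$$
So the integrand exceeds $t^{A-1}$ on a set of measure $O(t^{-2})$. It follows that
$R_\pi(Q^{(t)};\by)=\kappa t^A+O(t^{A-1})$ for almost every $\by$. Since $R_\pi$ and
$\Psi$ are non-decreasing in $Q$, the theorem holds with $\delta=1/A$. \qed

\subsection{Proof of Theorem~\ref{thm3}}

We first construct boxes in which the solutions are confined to one hyperplane. By
Dirichlet's theorem there is a sequence of vectors $(\xi,\eta)\in\Lambda^*$ with
$\eta\ne0$ and $\xi\to0$; here $\xi\ne0$ by non-resonance. If $\Theta$ is not badly
approximable, then by \eqref{bad} we can also arrange that $|\xi|^m|\eta|^n\to0$. For
each of these vectors $h(1/|\xi|,1/|\eta|)\le1$. Multiplying both arguments by a
suitable common factor, necessarily at least $1/(8d)$, we obtain pairs $(Q_l,r_l)$
such that $Q_l$ is a power of $2$, $Q_l\to\infty$, and
$$
\frac1{8d}<h(Q_l,r_l)\le\frac1{4d}.
$$
Then $H(Q_l)\le\max(1,1/r_l)$, so $r_l\to0$. Put $V_l=Q_l^mr_l^n$. If $\Theta$ is not
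badly approximable, $V_l\to\infty$. The lower bound on $h(Q_l,r_l)$ gives
$N_\Lambda^*\ll1$, so by Lemma~\ref{lattice}, for all $\by$,
\begin{equation}\label{bounded}
N(Q_l,r_l;\by)\ll N(Q_l,r_l)\asymp V_l .
\end{equation}

Let $\gamma_{\bu_l}=(\xi_l,\eta_l)$ attain the minimum $h(Q_l,r_l)$. Then $\bu_l$ is
primitive, and $\eta_l\ne0$ once $Q_l\ge1$. By \eqref{pairing}, every $\bv$ counted by
$N(Q_l,r_l;\by)$ satisfies
\begin{equation}\label{plane}
|\bu_l\cdot\bv-\eta_l\cdot\by|\le1/4 .
\end{equation}
For $\epsilon\in\{0,1\}$ let $L_l^\epsilon$ be the set of $\by$ such that $\eta_l\cdot\by$
is within $1/4$ of an integer of parity $\epsilon$. These two sets are disjoint. By
\eqref{plane}, a point with $\bu_l\cdot\bv\equiv\epsilon$ is counted only when
$\by\in L_l^\epsilon$. Let $B$ be any cube. Since $r_l\to0$, Lemma~\ref{parity} applied
to cubes slightly smaller and slightly larger than $B$ gives, as $l\to\infty$,
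\begin{equation}\label{means}
\begin{aligned}
\frac1{V_l}\int_{B\cap L_l^\epsilon}N(Q_l,r_l;\by)\,d\by&=2^{d-1}\lambda(B)+o(1),\\
\frac1{V_l}\int_{B\cap L_l^\epsilon}N_\pi(Q_l,r_l;\by)\,d\by
&=2^{d-1}\kappa\big(1+(-1)^\epsilon\vartheta(\bu_l)\big)\lambda(B)+o(1).
\end{aligned}
\end{equation}
In both parts we pass to a sparse subsequence, with $Q_1\ge1$, $r_1\le1$,
$Q_{l+1}>Q_l$ and $r_{l+1}\le r_l/2$. We then put $\psi(\ell)=r_l$ for
$Q_{l-1}<\ell\le Q_l$, where $Q_0=0$.

\medskip\noindent
(i) Let $B$ be a unit cube and put
$$
g_l(\by)=\frac{N_\pi(Q_l,r_l;\by)-2^d\kappa V_l}{N(Q_l,r_l)} .
$$
These functions are uniformly bounded by \eqref{bounded}, and tend weakly to $0$ in
$L^2(B)$ by \eqref{means}. Outside $L_l^0\cup L_l^1$, that is on half of $B$, the count
vanishes. Hence $\int_Bg_l^2\gg1$. Choose the subsequence so that
$|\int_Bg_l\varphi|\le2^{-l}$ whenever $\varphi$ is a product of at most three earlier
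terms, with repetitions allowed.

For our $\psi$, the weight $w_i$ vanishes unless $2^i$ is one of the $Q_l$. When
$2^J=Q_M$ we have $S(J)\asymp M$, and the error in \eqref{count1} is
$$
E_M=\sum_{l\le M}\beta_lg_l,\qquad\beta_l=1-r_{l+1}/r_l\in[1/2,1].
$$
Expanding $(E_{l-1}+\beta_lg_l)^2$ and $(E_{l-1}+\beta_lg_l)^4$, we find in turn
$$
\int_B(E_l^2-E_{l-1}^2)=\beta_l^2\int_Bg_l^2+O(l2^{-l}),\qquad
\int_B(E_l^4-E_{l-1}^4)=O(l^32^{-l}+l).
$$
Thus $\int_BE_M^2\asymp M$ and $\int_BE_M^4\ll M^2$ for large $M$. By the Paley-Zygmund
inequality there is $c>0$ such that $|E_M|\ge cM^{1/2}$ on a subset of $B$ of measure
at least $c$. The upper limit of these subsets has measure at least $c$, which
proves (i).

\medskip\noindent
(ii) Choose the subsequence so that $\sum_{l'<l}V_{l'}=o(V_l)$, and put
$$
f_l(\by)=\big(N_\pi(Q_l,r_l;\by)-\kappa N(Q_l,r_l;\by)\big)/V_l .
$$
These functions are uniformly bounded. Let $B$ be any cube. By \eqref{means} and the
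bound $|\vartheta(\bu_l)|\ge2^{-d}$, both the positive and the negative part of $f_l$
have integral at least $\frac12\kappa\lambda(B)-o(1)$ over $B$. So for large $l$ each of
the sets $\{f_l\ge\kappa/4\}$ and $\{f_l\le-\kappa/4\}$ meets $B$ in measure at least
$c\lambda(B)$, with $c>0$ independent of $B$. Their upper limits have the same property,
and hence have full measure by the Lebesgue density theorem.

The solutions of \eqref{main} with $|\bq|\le Q_l$ are the points with $\bq\ne0$ counted
by $N(Q_{l'},r_{l'};\by)$ for some $l'\le l$. By \eqref{bounded},
$$
R(Q_l;\by)\ll V_l,\qquad
R_\pi(Q_l;\by)-\kappa R(Q_l;\by)=\big(f_l(\by)+o(1)\big)V_l .
$$
For almost every $\by$, the last expression exceeds $\kappa V_l/5$ for infinitely many
$l$, and is less than $-\kappa V_l/5$ for infinitely many $l$. The first fact shows that
$R_\pi(Q;\by)\to\infty$. Dividing by $R(Q_l;\by)$ gives the two inequalities. \qed

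\bigskip\noindent
{\bf Remark.} Monotonicity cannot be removed from Corollary~\ref{cor1}. Let $m=n=1$
and let $\theta$ be irrational. By density, we can choose multiples $q_l,p_l$ of $6$,
with $0<q_1<q_2<\cdots$ and $x_l=q_l\theta+p_l\in[0,1]$, and radii $\rho_l\to0$, so that
the intervals $[x_l-\rho_l,x_l+\rho_l]$ cover each point of $[0,1]$ infinitely often.
Put $\psi(q_l)=\rho_l$, and $\psi(q)=q^{-2}$ for the other $q$. Then \eqref{main} has
infinitely many integer solutions for every real $y$. But if $\gcd(q_l,p)=1$, then
$p\equiv\pm1\pmod6$, and so $\pm q_l\theta+p\in[-2,2]+6\bZ$. Hence almost every
$y\in(2,4)$ admits only finitely many coprime solutions.

\end{document}
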